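\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\F}{\mathbb F}
\newcommand{\Pn}{\widetilde P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\res}{res}

\title[Macdonald Littlewood--Richardson coefficients and $E_6$]
{Macdonald Littlewood--Richardson coefficients\\ and the adjoint variety of $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

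\begin{document}

\begin{abstract}
We determine all Littlewood--Richardson coefficients of the Macdonald polynomials in three
variables. When the classical coefficient is \(m+1\), the Macdonald coefficient is an explicit
product times a value of a single rational function \(J_m\), which depends neither on \(t\) nor on
the partitions. This function is the \(m\)-th coefficient in the asymptotic expansion of the
\(q\)-Whittaker polynomials of type \(E_6\) along the highest root. It is invariant under
\(S_6\times\mathbb Z_2\), so the symmetry group found by Mickler for the triple \((21,21,321)\) is
present in every multiplicity. For Jack polynomials the formula becomes a sum over paths in the
quantum Chevalley graph of the adjoint variety of \(E_6\). We also prove that the generating
series of these \(q\)-Whittaker polynomials is the kernel of the product formula for Macdonald
polynomials of type \(A_2\). This evaluates the Macdonald index of the theory \(T_3\).
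\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mickler \cite{M1} used the Lax operator of Nazarov and Sklyanin \cite{NS} to study the
Littlewood--Richardson coefficients of Jack functions. He has since developed its spectral theory
for Macdonald functions \cite{M3} and, through Hecke correspondences, at higher rank \cite{M4}.
We return to the coefficients themselves.

Stanley \cite{Sta} conjectured that a Jack coefficient is a product of hook lengths when the
classical coefficient is one. Naqvi \cite{Naq} treated partitions with at most three rows.
Safonkin \cite{Saf} has announced the general case, and reports a formal proof by Mickler.
In higher multiplicity the coefficients do not factor. The first example is the triple
\((21,21,321)\), whose coefficient contains the factor \(2+11k+2k^2\), where \(k\) is the
reciprocal of the Jack parameter. Mickler \cite{M2} showed that this coefficient is a
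specialization of a polynomial invariant under \(S_6\times\mathbb Z_2\). He proposed that Jack
coefficients in general are specializations of hidden polynomials.

We find such a structure for all triples with at most three rows, and for both Macdonald
parameters. A triple of weights of \(SL_3\) is a weight of \(E_6\). Macdonald's difference
operator, acting on any one of the three factors, becomes a product of two Demazure operators
along one leg of the affine \(E_6\) diagram. The three legs lead to the same central node. This
gives difference equations for a series of type \(E_6\), and the residues of these equations are
the Pieri rules.

\subsection{Main results}\label{sec:main}

Put \((a)_\infty:=\prod_{n\geq0}(1-aq^n)\), and \((a)_n:=(a)_\infty/(aq^n)_\infty\) for
\(n\in\mathbb Z\), read as a rational function of \(a\) and \(q\). In analytic statements
\(0<q<1\), and in integrals also \(0<t<1\).

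\paragraph{Triple products.}
Let \(\epsilon_1,\epsilon_2,\epsilon_3\) be the projections of the unit vectors of \(\mathbb R^3\)
to the plane of vectors with sum zero. They span the weight lattice of \(SL_3\). Put
\(\rho_0:=(1,0,-1)\). For a dominant weight \(\lambda\), let \(P_\lambda(x)\) be the Macdonald
polynomial \cite[Chapter~VI]{Mac} on the torus \(x_1x_2x_3=1\). Write
\(P_{\lambda^*}(x)=P_\lambda(x^{-1})\) and \(\Pn_\lambda:=P_\lambda/P_\lambda(t^{\rho_0})\). Set
\[
 K(x):=\prod_{i\neq j}\frac1{(tx_i/x_j)_\infty},\qquad
 \langle f\rangle:=\frac16\int f(x)\,K(x)\prod_{i\neq j}(x_i/x_j)_\infty\,dx,
\]
where \(dx\) is the Haar probability measure on the compact torus. Then
\(\langle P_\lambda P_{\mu^*}\rangle=0\) for \(\lambda\neq\mu\). For a triple
\(\bl=(\lambda,\mu,\nu)\) of dominant weights, put
\[
 Z(\bl):=\langle\Pn_\lambda\Pn_\mu\Pn_\nu\rangle/\langle1\rangle\in\mathbb Q(q,t).
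\]
The coefficient of \(\Pn_{\lambda^*}\) in \(\Pn_\mu\Pn_\nu\) is \(Z(\bl)/Z(\lambda,\lambda^*,0)\).
The denominator and the values \(P_\lambda(t^{\rho_0})\) are known products. Thus \(Z\) gives all
Macdonald Littlewood--Richardson coefficients of partitions with at most three rows.

\paragraph{The root system.}
Let \(\Phi_0\) be the orthogonal sum of three copies of the root system of \(SL_3\). Then
\[
 \Phi:=\Phi_0\cup\{\pm(\epsilon_i,\epsilon_j,\epsilon_l):1\leq i,j,l\leq3\}
\]
is a root system of type \(E_6\). Write \(W\), \(\mathsf Q\), \(\mathsf P\) and \(\theta\) for its
Weyl group, root lattice, weight lattice and highest root. For \(\zeta=(x,y,z)\), the monomials
\(\zeta^\alpha\) with \(\alpha\in\Phi\) are \(x_i/x_j\), \(y_i/y_j\), \(z_i/z_j\) and
\((x_iy_jz_l)^{\pm1}\). Functions of these monomials are regarded as functions on the adjoint torus
of \(E_6\), on which \(\Aut\Phi=W\times\{\pm1\}\) acts. Put
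\[
 \rho:=(\rho_0,\rho_0,\rho_0),\qquad S:=\{\alpha\in\Phi:(\alpha,\rho)=1\},\qquad
 m(\bl):=\min_{\alpha\in S}(\alpha,\bl).
\]
The set \(S\) has \(18\) elements and contains the six simple roots of \(\Phi_0\). In particular
\(m(\bl)\geq0\) implies that \(\lambda,\mu,\nu\) are dominant. For dominant \(\bl\in\mathsf P\),
the classical Littlewood--Richardson coefficient is \(\max(0,m(\bl)+1)\), see \cite{Ras,BR}.

\paragraph{The \(J\)-function.}
Let \(\WW_N(\zeta)\) be the \(q\)-Whittaker polynomial of type \(E_6\) with highest weight
\(N\theta\), that is, the Macdonald polynomial with second parameter zero. It is the
\(W\)-invariant Laurent polynomial with leading term \(\zeta^{N\theta}\) that is orthogonal to all
lower orbit sums for the weight \(\prod_{\alpha\in\Phi}(\zeta^\alpha)_\infty\). Put
\[
 \HH(\zeta):=\sum_{N\geq0}\frac{t^N}{(q)_N}\,\WW_N(\zeta).
\]
This series is invariant under \(\Aut\Phi\).

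\begin{proposition}\label{prop:J}
The series \(\HH\) extends to a meromorphic function of \((t,\zeta)\), with at most simple poles
along the divisors \(tq^m\zeta^{-\alpha}=1\), for \(\alpha\in\Phi\) and \(m\geq0\). Define
\(J_m^\alpha\) by
\begin{equation}\label{eq:J}
 (1-tq^m\zeta^{-\alpha})\,\HH(\zeta)\Big|_{t=q^{-m}\zeta^\alpha}
 =\frac{J_m^\alpha(\zeta)}{(q)_\infty\prod_{\beta\in\Phi,\,(\beta,\alpha)>0}(\zeta^\beta)_\infty}.
\end{equation}
Then \(J_0^\alpha=1\), and \(J_m^\alpha\) is a Laurent polynomial in \(q\) and \(\zeta\) divided by a
product of factors \(1-q^{n-m}\zeta^{\alpha-\beta}\) with \(\beta\in\Phi\) and \(0\leq n<m\).
\end{proposition}

Since \(J_m^{g\alpha}(g\zeta)=J_m^\alpha(\zeta)\) for \(g\in\Aut\Phi\), there is essentially one
function \(J_m\) for each \(m\). Equation~\eqref{eq:chains} writes it as a finite sum. In the
description of \(q\)-Whittaker polynomials by quasimaps \cite{BF,K2}, such residues are the
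fixed-point values of the \(K\)-theoretic \(J\)-function, with \(q\) inverted. The target here is
the adjoint variety, the closed orbit of \(E_6\) in \(\mathbb P(\mathfrak e_6)\). Our proofs use only
the definition \eqref{eq:J}.

\begin{theorem}[The structure constants]\label{thm:LR}
Let \(\bl\) be a triple of dominant weights and put \(m=m(\bl)\). Then \(Z(\bl)=0\) unless
\(\bl\in\mathsf P\) and \(m\geq0\). In that case, for any \(\alpha\in S\) with \((\alpha,\bl)=m\),
\[
 \boxed{\;Z(\bl)=
 \frac{\prod_{\beta\in\Phi,\,(\beta,\alpha)>0}\bigl(t^{(\beta,\rho)}\bigr)_{(\beta,\bl)}}
      {\prod_{\beta\in\Phi_0}\bigl(t^{1+(\beta,\rho)}\bigr)_{(\beta,\bl)}}\;
 J_m^\alpha(q^{\bl}t^\rho).\;}
\]
\end{theorem}

Write \(b(\bl)\) for the denominator in this formula.

\begin{corollary}[Hidden symmetries]\label{cor:sym}
\leavevmode
\begin{enumerate}
\item[(i)] For every \(m\), the function \(J_m^\alpha\) is invariant under a group
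\(S_6\times\mathbb Z_2\), which acts on the \(20\) roots \(\beta\) with \((\beta,\alpha)=1\) as the
automorphism group of the Johnson graph \(J(6,3)\).
\item[(ii)] The stabilizer of \(\rho\) in \(\Aut\Phi\) has order \(144\). It preserves the set of
\(\bl\in\mathsf P\) with \(m(\bl)\geq0\), and the function \(b(\bl)Z(\bl)\) on this set.
\end{enumerate}
\end{corollary}

\paragraph{The Jack limit.}
Let \(\widehat\Phi:=\Phi+\mathbb Z\delta\) be the set of real affine roots, with simple roots
\(\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_6\). The inner product extends with \(\delta\) in its
kernel, and we write \((\alpha+n\delta)(u):=(\alpha,u)+n\). The \emph{Chevalley graph} has vertex
set \(\widehat\Phi\) and two kinds of edges. There is an edge \(\beta\to\beta+\alpha_j\) of weight
\(1\) whenever both ends lie in \(\widehat\Phi\). There is an edge
\(n\delta-\alpha_i\to n\delta+\alpha_j\) of weight \(|(\alpha_i,\alpha_j)|\) whenever this number is
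nonzero. Write \(c(\beta,\gamma)\) for the weight of \(\beta\to\gamma\), and zero if there is no edge.

\begin{theorem}[The path formula]\label{thm:jack}
For generic \(u\), the limit \(j_m^\alpha(u):=\lim_{q\to1}(1-q)^{11m}J_m^\alpha(q^u)\) exists, and
\[
 j_m^\theta(u)=\sum_{\beta_0\to\dots\to\beta_{11m}}\ \prod_{r=0}^{11m-1}
 \frac{c(\beta_r,\beta_{r+1})}{\beta_r(u)-\beta_{11m}(u)},
\]
the sum over the paths from \(-\theta\) to \(m\delta-\theta\). For Jack polynomials with generic
parameter \(1/k\), Theorem~\ref{thm:LR} holds with \(J_m^\alpha(q^\bl t^\rho)\) replaced by
\(j_m^\alpha(\bl+k\rho)\) and each \((t^a)_n\) replaced by the rising factorial of length
\(n\in\mathbb Z\) starting at \(ka\).
\end{theorem}

\paragraph{The kernel.}
The whole series \(\HH\) solves the dual problem, in which the degree is fixed and the variables
are multiplied.

\begin{theorem}[The product formula]\label{thm:kernel}
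Put \(C:=(t^2)_\infty(t^3)_\infty/\bigl((q)_\infty^2(t)_\infty^4\bigr)\). For \(y\) and \(z\) in the
compact torus and every dominant \(\kappa\),
\begin{equation}\label{eq:product}
 \frac16\int\HH(x,y,z)\,P_{\kappa^*}(x)\prod_{i\neq j}(x_i/x_j)_\infty\,dx
 =C\,K(y)K(z)\,\frac{P_\kappa(y)P_\kappa(z)}{P_\kappa(t^{\rho_0})}.
\end{equation}
Equivalently, as an orthogonal expansion in \(x\),
\[
 \boxed{\;\sum_{N\geq0}\frac{t^N}{(q)_N}\,\WW_N(x,y,z)=C\,K(x)K(y)K(z)\sum_\kappa
 \frac{P_\kappa(x)P_\kappa(y)P_\kappa(z)}
      {P_\kappa(t^{\rho_0})\,\langle P_\kappa P_{\kappa^*}\rangle}.\;}
\]
\end{theorem}

These results are limited to three variables. The terms of the path formula can have either
sign, and we do not prove Stanley's positivity conjecture \cite[Conjecture~8.3]{Sta}.

\subsection{Relation to the literature}

Yip \cite{Yip} gives a formula by alcove walks for the structure constants in every rank. It does
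not display the classical multiplicity or the symmetries above. For Schur polynomials, the
\(144\) symmetries are those of Briand and Rosas \cite{BR}. Cramp\'e, Poulain d'Andecy and Vinet
\cite{CPV} relate a group of this order, acting on the tensor product problem of \(SL_3\), to the
Weyl group of \(E_6\).

The right side of the boxed identity in Theorem~\ref{thm:kernel} was introduced by Gadde,
Rastelli, Razamat and Yan \cite{GRRY}. Characterizing such sums by difference operators and
residues is an idea of Gaiotto, Rastelli and Razamat \cite{GRR}. The link between three copies of
\(SL_3\) and the minimal nilpotent orbit of \(E_6\) is in Moore--Tachikawa \cite{MT}.

The series of Section~\ref{sec:demazure} are modelled on the Demazure characters of semi-infinite
Schubert varieties, whose Demazure and Chevalley formulas are due to Kato \cite{K1} and
Kato--Naito--Sagaki \cite{KNS}. We prove the cases that we need directly. The Chevalley graph
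records the quantum Chevalley rule for adjoint varieties, see Chaput--Perrin \cite{CP}.
The new results are Proposition~\ref{prop:difference} and Theorems~\ref{thm:LR}
and~\ref{thm:kernel}, with their consequences for symmetries and for Jack polynomials.

\paragraph{Organization.}
Section~\ref{sec:demazure} proves the difference equations for \(\HH\).
Section~\ref{sec:residues} computes its residues. Section~\ref{sec:formulas} proves the main
theorems and gives an example. Section~\ref{sec:comparison} compares them with known cases.

\section{The Demazure series}\label{sec:demazure}

We embed \(\HH\) in a family of series \(H_\beta\) indexed by the real affine roots. Demazure
operators lower the index. Multiplication by \(1-te^\beta\) raises it.

\subsection{Affine roots}

Write \(e^{\eta+n\delta}:=q^n\zeta^\eta\) for \(\eta\in\mathsf Q\). Put \(x':=q^{-\epsilon_1}x\), and
choose the simple roots by
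\begin{gather*}
 e^{\alpha_0}=x_2'/x_1',\qquad e^{\alpha_1}=x_3'/x_2',\qquad
 e^{\alpha_2}=q^{1/3}(x_3'y_3z_3)^{-1},\\
 e^{\alpha_3}=y_3/y_2,\qquad e^{\alpha_4}=y_2/y_1,\qquad
 e^{\alpha_5}=z_3/z_2,\qquad e^{\alpha_6}=z_2/z_1.
\end{gather*}
Then \(\alpha_1,\dots,\alpha_6\) is a base of \(\Phi\), with \(\zeta^\theta=x_1/x_2\), and \(\delta\)
has height \(12\). The central node is \(\alpha_2\). The permutations of \((x',y,z)\) are the
automorphisms of the affine diagram. Put
\[
 \gamma_0:=\alpha_0-\delta=-\theta,\qquad\gamma_1:=\gamma_0+\alpha_1,\qquad
 \gamma_2:=\gamma_1+\alpha_2.
\]

Let \(E_i,F_i\), \(0\leq i\leq6\), be the Chevalley generators of the loop algebra of type \(E_6\),
acting by the adjoint action. For \(\beta\in\widehat\Phi\), let \(M_\beta\) be the smallest subspace
that contains the root vector \(X_\beta\) and is stable under all \(E_i\). Let
\(I_\beta\subset\widehat\Phi\) be the set of real roots of \(M_\beta\). It consists of \(\beta\) and
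some roots of greater height, and \(I_{\beta+\delta}=I_\beta+\delta\).

\begin{lemma}\label{lem:ideals}
\leavevmode
\begin{enumerate}
\item[(i)] If \(\gamma\in I_\beta\) and \((\gamma,\alpha_i)<0\), then \(s_i\gamma\in I_\beta\).
\item[(ii)] The set \(I_\beta\cup s_iI_\beta\) equals \(I_{s_i\beta}\) if \((\beta,\alpha_i)>0\), and
equals \(I_\beta\) otherwise.
\item[(iii)] \(I_{\gamma_0}=\Phi+\mathbb Z_{\geq0}\delta=\{\gamma_0\}\sqcup I_{\gamma_1}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A power of \(E_i\) sends \(X_\gamma\) to a nonzero multiple of \(X_{s_i\gamma}\).

(ii) If \((\beta,\alpha_i)\leq0\), then \(F_iX_\beta=0\), since the diagram is simply laced. So
\(M_\beta\) is stable under \(F_i\), and \(I_\beta\) under \(s_i\). If \((\beta,\alpha_i)>0\), this
applies to \(s_i\beta\) and gives \(M_{s_i\beta}=\sum_rF_i^rM_\beta\). From a real root \(\gamma\), the
powers of \(F_i\) produce no real roots other than \(\gamma\) and \(s_i\gamma\). From a vector of
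weight \(n\delta\) they produce at most the real root \(n\delta-\alpha_i\). If they do, then \(E_i\)
does not kill that vector, so \(n\delta+\alpha_i\in I_\beta\).

(iii) The space \(M_{\gamma_0}\) is the current algebra, and \(E_iX_{\gamma_0}=0\) for \(i\neq1\).
\end{proof}

\subsection{Construction}

Let \(\F:=\mathbb Q((q))\), and consider Laurent polynomials in the \(\zeta^\eta\),
\(\eta\in\mathsf Q\), over \(\F\). The Demazure operators and the constant term pairing are
\[
 \pi_if:=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}},\qquad
 \{f,g\}:=\CT\Bigl(fg\prod_{\beta\in\widehat\Phi,\,\beta>0}(1-e^\beta)\Bigr),
\]
where \(\CT\) is the coefficient of \(\zeta^0\). We have \(\pi_if=f\) if and only if \(s_if=f\). The
operator \(\pi_i\) is self-adjoint, because \((1-e^{\alpha_i})\pi_if=s_if-e^{\alpha_i}f\) and \(s_i\)
permutes the other positive roots.

Let \(\Pi\) be the convex hull of \(\Phi\). Let \(V_N\) be the span of the \(\zeta^\eta\) with
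\(\eta\in N\Pi\), and \(L_N\) the span of those for which \(\eta\) is not a vertex. Both spaces are
stable under every \(\pi_i\), since the exponents of \(\pi_ie^\eta\) lie on the segment from \(\eta\)
to \(s_i\eta\). The pairing is nondegenerate on \(L_N\). Indeed, the set of exponents of \(L_N\) is
stable under negation, and modulo \(q\) the matrix \(\{\zeta^\eta,\zeta^{-\eta'}\}\) is unitriangular
for the dominance order. Hence
\[
 U_N:=V_N\cap L_N^\perp
\]
is stable under every \(\pi_i\) and maps isomorphically onto \(V_N/L_N\). In particular \(U_0=\F\).

\begin{definition}[The Demazure series]
For \(\beta\in\widehat\Phi\), put \(h_\beta^0:=1\). For \(N\geq1\), let \(h_\beta^N\in U_N\) be the
element with
\[
 h_\beta^N\equiv\frac1{(q)_{N-1}}\sum_{\gamma\in I_\beta}e^{N\gamma}\pmod{L_N}.
\]
Put \(H_\beta(t):=\sum_{N\geq0}t^Nh_\beta^N\).
\end{definition}

\begin{proposition}\label{prop:demazure}
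We have \(H_{\beta+\delta}(t)=H_\beta(qt)\), and a diagram automorphism \(g\) sends \(H_\beta\) to
\(H_{g\beta}\). Moreover \(H_{\gamma_0}=\HH\), and
\begin{equation}\label{eq:demazure}
 \pi_iH_\beta=\begin{cases}H_{s_i\beta},&(\beta,\alpha_i)>0,\\
 H_\beta,&(\beta,\alpha_i)\leq0.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The first two statements follow from the definition. Let \(N\geq1\). Modulo \(L_N\), the element
\(\pi_ie^{N\gamma}\) is \(e^{N\gamma}+e^{Ns_i\gamma}\), \(e^{N\gamma}\) or \(0\), according as
\((\gamma,\alpha_i)\) is positive, zero or negative. By Lemma~\ref{lem:ideals}(i), \(\pi_i\)
therefore turns the sum over \(I_\beta\) into the sum over \(I_\beta\cup s_iI_\beta\). Part~(ii) gives
\eqref{eq:demazure}. In particular \(h_{\gamma_0}^N\) is \(W\)-invariant. By part~(iii) its leading
coefficient is \(1/(q)_N\). On \(W\)-invariants, \(\{f,g\}\) equals
\(|W|^{-1}\CT\bigl(fg\prod_{\alpha\in\Phi}(\zeta^\alpha)_\infty\bigr)\). So \(h^N_{\gamma_0}\) is
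orthogonal to the lower orbit sums for this weight, and equals \(\WW_N/(q)_N\).
\end{proof}

Call \(\beta\mapsto s_i\beta\) a \emph{descent} if \((\beta,\alpha_i)>0\). Every real root is reached
by descents from some \(\gamma_0+n\delta\). Indeed, the reflections \(s_1,\dots,s_6\) lead down from
\(\theta+n\delta\) to every root in \(\Phi+n\delta\), and \(s_0\) leads down from
\(\gamma_0+(n+2)\delta\) to \(\theta+n\delta\).

\subsection{The Chevalley relations}

Put \(A_\beta:=(1-te^\beta)H_\beta\).

\begin{lemma}\label{lem:first}
\(A_{\gamma_0}=H_{\gamma_1}\).
\end{lemma}

\begin{proof}
For \(N\geq1\), put \(f:=h_{\gamma_1}^N\) and \(G:=\zeta^\theta(h_{\gamma_0}^N-f)\). We must show that
\(G=h_{\gamma_0}^{N-1}\). By \eqref{eq:demazure}, \(G\) is invariant under \(s_2,\dots,s_6\), and
\[
 G=\zeta^\theta(\pi_1-1)f=e^{\theta-\alpha_1/2}\,\frac{f-s_1f}{e^{\alpha_1/2}-e^{-\alpha_1/2}}.
\]
This is invariant under \(s_1\), since \((\theta,\alpha_1)=1\). So \(G\) is \(W\)-invariant.

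Let \(-\eta\) be an exponent of \(G\) with \(\eta\) dominant. Then \(\eta+\theta\in N\Pi\), so
\(\eta\leq(N-1)\theta\). Hence \(G\in V_{N-1}\). If \(\eta'\in(N-1)\Pi\) and \(\theta+\eta'\) is a
vertex of \(N\Pi\), then \(\eta'=(N-1)\theta\). So \(\zeta^\theta L_{N-1}\subset L_N\), which gives
\(G\in U_{N-1}\). A \(W\)-invariant element of \(U_{N-1}\) is determined by its coefficient at
\(\zeta^{-(N-1)\theta}\). By Lemma~\ref{lem:ideals}(iii), this coefficient is \(1/(q)_{N-1}\) for
\(G\), as it is for \(h_{\gamma_0}^{N-1}\).
\end{proof}

The heights of real roots are the integers not divisible by \(12\). Put
\(\ell(\beta):=\hgt\beta-\lfloor\hgt\beta/12\rfloor\), a strictly increasing function of the height.
Every descent lowers \(\ell\) by one, and \(\ell(\beta+\delta)=\ell(\beta)+11\). The real roots of
height \(12n\pm1\) are the \(n\delta\pm\alpha_i\). So the edges \(\beta\to\gamma\) of the Chevalley
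graph are the pairs for which \(\ell(\gamma)=\ell(\beta)+1\) and \(\gamma-\beta\) is a positive
multiple of a real root. The multiple is \(c(\beta,\gamma)\).

\begin{lemma}\label{lem:chevalley}
For every \(\beta\in\widehat\Phi\) there is a finite expansion
\begin{equation}\label{eq:chevalley}
 A_\beta=\sum_{\gamma\in I_\beta,\,\gamma\neq\beta}a_{\beta\gamma}H_\gamma,\qquad
 a_{\beta\gamma}\in\mathbb Z+t\,\mathbb Z[q^{\pm1}].
\end{equation}
If \(\ell(\gamma)=\ell(\beta)+1\), the coefficient of \(H_\gamma\) at \(q=t=1\) is \(c(\beta,\gamma)\).
\end{lemma}

\begin{proof}
For \(\beta=\gamma_0+n\delta\) this is Lemma~\ref{lem:first} with \(t\) replaced by \(q^nt\). Assume
the statement for \(\beta\), and let \((\beta,\alpha_i)>0\). If \((\beta,\alpha_i)=1\), then
\((\pi_i-1)(e^\beta f)=e^{s_i\beta}\pi_if\). If \((\beta,\alpha_i)=2\), then
\(\beta=\alpha_i+n\delta\) and \((\pi_i-1)(e^\beta f)=e^{s_i\beta}\pi_if+q^nf\). Hence
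\begin{equation}\label{eq:step}
 A_{s_i\beta}=(\pi_i-1)A_\beta+d\,H_\beta,
\end{equation}
with \(d=1\) in the first case and \(d=1+q^nt\) in the second. Now \eqref{eq:demazure} and
Lemma~\ref{lem:ideals}(ii) give the expansion for \(s_i\beta\).

Let \(\ell(\gamma)=\ell(\beta)\), and set \(q=t=1\) in the coefficient of \(H_\gamma\) in
\eqref{eq:step}. For \(\gamma=\beta\) we obtain \((\beta,\alpha_i)=c(s_i\beta,\beta)\). For
\((\gamma,\alpha_i)<0\) we obtain \(c(\beta,s_i\gamma)=c(s_i\beta,\gamma)\). Otherwise we obtain zero.
It remains to see that an edge \(s_i\beta\to\gamma\) with \(\gamma\neq\beta\) has
\((\gamma,\alpha_i)<0\). For the first kind of edge, \(\gamma=s_i\beta+\alpha_j\) with \(j\neq i\), and
this is clear. For the second kind, \((s_i\beta,\alpha_i)<0\) forces
\(s_i\beta=n\delta-\alpha_i\), so \(\gamma=n\delta+\alpha_j\) with \(j\) adjacent to \(i\).
\end{proof}

\begin{lemma}\label{lem:second}
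\(A_{\gamma_1}=H_{\gamma_2}\).
\end{lemma}

\begin{proof}
Put \(B:=A_{\gamma_1}-H_{\gamma_2}\). By \eqref{eq:demazure}, \(\pi_jB=B\) for \(3\leq j\leq6\).
Equation~\eqref{eq:step} with \(\beta=\gamma_1\) and \(i=1\), together with Lemma~\ref{lem:first},
gives \(\pi_1A_{\gamma_1}=A_{\gamma_1}\). Since \((\gamma_2,\alpha_1)=0\), also \(\pi_1B=B\). Finally
\((\gamma_1,\alpha_2)=-1\), so \(H_{\gamma_1}\) is invariant under \(s_2\) and \(\pi_2e^{\gamma_1}=0\).
Hence \(\pi_2B=H_{\gamma_1}-H_{\gamma_1}=0\).

The constant term of \(B\) in \(t\) is zero. By Lemma~\ref{lem:chevalley}, the coefficient of \(t^N\)
lies in \(U_N+U_{N-1}\). This sum is direct, since \(U_{N-1}\subset L_N\). So it suffices to show
that \(v\in U_n\) vanishes if \(\pi_2v=0\) and \(s_jv=v\) for \(j=1,3,4,5,6\). For \(n=0\) this is
clear. For \(n\geq1\), write \(v\equiv\sum_{\alpha\in\Phi}v_\alpha\zeta^{n\alpha}\) modulo \(L_n\). The
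equation \(\pi_2v=0\) gives \(v_\alpha=0\) whenever \((\alpha,\alpha_2)\geq0\). A root of least height
with \(v_\alpha\neq0\) is therefore antidominant, so it is \(-\theta\). But
\((\theta,\alpha_2)=0\). Thus \(v=0\).
\end{proof}

\subsection{The Macdonald operator}

Let \(T_i\) be the shift \(x\mapsto q^{\epsilon_i}x\). Macdonald's operator and its conjugate by \(K\)
are
\begin{equation}\label{eq:D}
 D=\sum_{i=1}^3\prod_{j\neq i}\frac{1-tx_i/x_j}{1-x_i/x_j}\,T_i,\qquad
 \widetilde D:=KDK^{-1}=\sum_{i=1}^3\prod_{j\neq i}\frac{1-tx_j/(qx_i)}{1-x_i/x_j}\,T_i.
\end{equation}
A subscript indicates the set of variables on which an operator acts.

\begin{proposition}\label{prop:difference}
\(\widetilde D_x\HH=\widetilde D_y\HH=\widetilde D_z\HH\).
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:first} and~\ref{lem:second},
\[
 H_{\gamma_2}=\Bigl(1-\frac{tx_2'}{qx_1'}\Bigr)\Bigl(1-\frac{tx_3'}{qx_1'}\Bigr)\,
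 \HH(q^{\epsilon_1}x',y,z).
\]
This is symmetric in \(x_2'\) and \(x_3'\). The reflections \(s_0\) and \(s_1\) generate the
permutations of \(x'\). On a function symmetric in \(x_2'\) and \(x_3'\), the operator \(\pi_1\pi_0\)
divides by \((1-x_1'/x_2')(1-x_1'/x_3')\) and sums over the three choices of the first variable.
With \eqref{eq:demazure}, this gives
\[
 (\widetilde D_x\HH)(x',y,z)=\pi_1\pi_0H_{\gamma_2}=\pi_1H_{\alpha_1+\alpha_2-\delta}
 =H_{\alpha_2-\delta}.
\]
The diagram automorphisms fix \(\alpha_2-\delta\). So \(\widetilde D_x\HH\) is symmetric in its three
arguments, and the same is true of \(\HH\).
\end{proof}

\section{The residues}\label{sec:residues}

We prove Proposition~\ref{prop:J}. The Chevalley relations continue \(H_\beta\) in \(t\) and reduce
all its residues to a leading one. The Demazure relations determine the leading residue.

\subsection{Meromorphic continuation}

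By \cite{Ion,FL}, the coefficients of \(\WW_N\) are polynomials in \(q\) with nonnegative
coefficients, and their sum at \(q=1\) is the \(N\)-th power of the corresponding sum for \(\WW_1\).
So \(\HH\) is holomorphic in a neighbourhood of the locus \(t=0\). Demazure operators preserve this
property, so it holds for every \(H_\beta\). Since \(H_{\gamma+\delta}(t)=H_\gamma(qt)\), the series
\(H_\gamma\) is holomorphic on any given compact set once \(\hgt\gamma\) is large.

Divide \eqref{eq:chevalley} by \(1-te^\beta\) and iterate until only roots of large height remain.
Heights increase strictly at each step. Thus \(H_\beta\) is meromorphic, with at most simple poles
along the divisors \(te^\gamma=1\), \(\gamma\in I_\beta\). Put
\[
 \res_\gamma F:=(1-te^\gamma)F\big|_{t=e^{-\gamma}},\qquad R_\gamma:=\res_\gamma H_\gamma.
\]
Then \(R_{\gamma+\delta}=R_\gamma\), and the same iteration gives
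\begin{equation}\label{eq:residue}
 \res_\gamma H_\beta=R_\gamma\sum_{\beta=\beta_0,\dots,\beta_p=\gamma}\ \prod_{r<p}
 \frac{a_{\beta_r\beta_{r+1}}|_{t=e^{-\gamma}}}{1-e^{\beta_r-\gamma}}.
\end{equation}
The sum is over the chains of real roots of strictly increasing height, with
\(a_{\beta\gamma}=0\) for \(\gamma\notin I_\beta\).

\subsection{The leading residue}

\begin{lemma}\label{lem:leading}
\(R_{\gamma_0}^{-1}=(q)_\infty\prod_{\beta\in\Phi,\,(\beta,\theta)>0}(\zeta^\beta)_\infty\).
\end{lemma}

\begin{proof}
Let \(\Omega_\gamma\) be the product of \(1-e^\beta\) over the positive \(\beta\in\widehat\Phi\) with
\((\beta,\gamma)<0\). We must show that \(R_{\gamma_0}\Omega_{\gamma_0}=1/(q)_\infty\).

Let \((\gamma,\alpha_i)>0\). The series \(H_\gamma\) has no pole along \(te^{s_i\gamma}=1\), so
\eqref{eq:demazure} gives \(R_{s_i\gamma}=s_iR_\gamma/(1-e^{\alpha_i})\). Also
\(\Omega_{s_i\gamma}=(1-e^{\alpha_i})s_i\Omega_\gamma\). If \((\gamma,\alpha_i)=0\), both \(R_\gamma\) and
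\(\Omega_\gamma\) are invariant under \(s_i\). Hence
\(w(R_\gamma\Omega_\gamma)=R_{w\gamma}\Omega_{w\gamma}\) for all \(w\) in the affine Weyl group. A
translation changes \(\gamma\) by a multiple of \(\delta\). So \(R_{\gamma_0}\Omega_{\gamma_0}\) is
invariant under \(\zeta\mapsto q^\eta\zeta\) for all \(\eta\in\mathsf Q\).

By Lemma~\ref{lem:first}, \(R_{\gamma_0}=H_{\gamma_1}|_{t=\zeta^\theta}\). This is holomorphic where
\(|\zeta^{\theta+\alpha}|<1\) for all roots \(\alpha\neq-\theta\). Every point can be moved into this
region by a translation \(q^{n\theta}\). Thus \(R_{\gamma_0}\Omega_{\gamma_0}\) is a holomorphic function
on a compact complex torus, and it is constant.

To find the constant, restrict to the curve \(\zeta^\eta=s^{(\eta,\theta)}\). The partial sums of the
series \(H_{\gamma_1}(s^2)\) are the polynomials \(s^{2N}h_{\gamma_0}^N\) in \(s\), with constant term
\(1/(q)_N\). They converge uniformly on \(|s|=1/2\), because \(H_{\gamma_1}\) has no pole there with
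\(|t|\leq|s|^2\). The function \(\Omega_{\gamma_0}\) is holomorphic in \(s\) and equals \(1\) at \(s=0\).
Averaging over the circle gives \(1/(q)_\infty\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
The statement about poles was proved above. By \(W\)-invariance we may take \(\alpha=\theta\). Put
\(\gamma=m\delta-\theta\). Lemma~\ref{lem:leading} and \eqref{eq:residue} give
\begin{equation}\label{eq:chains}
 J_m^\theta=\sum_{-\theta=\beta_0,\dots,\beta_p=\gamma}\ \prod_{r<p}
 \frac{a_{\beta_r\beta_{r+1}}|_{t=e^{-\gamma}}}{1-e^{\beta_r-\gamma}}.
\end{equation}
Since \(-\theta\) is the lowest root, the inequalities
\(\hgt(-\theta)\leq\hgt\beta_r<\hgt\gamma\) for \(r<p\), together with \(\beta_r\in I_{\gamma_0}\), give
\(\beta_r=n\delta-\beta\) with \(\beta\in\Phi\) and \(0\leq n<m\). This gives the stated denominators.
\end{proof}

\section{Structure constants and the product formula}\label{sec:formulas}

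We take a residue of the difference equations and specialize it to \(\zeta=q^\bl t^\rho\). The
result is the system of Pieri relations that characterizes \(Z\). We then apply the difference
equations to \(\HH\) itself.

\subsection{The structure constants}

The roots orthogonal to \(\rho\) are the \(\pm(\epsilon_i,\epsilon_j,\epsilon_l)\) with \(i+j+l=6\).
They form a root system \(\Phi_\rho\) of type \(A_2+A_2+A_1\), whose components come from the even
permutations of \((1,2,3)\), the odd permutations, and \((2,2,2)\). Its Weyl group \(W_\rho\) is the
stabilizer of \(\rho\) and has order \(72\). Since \(\rho\in\mathsf P\) and \(S\) is nonempty, \(\rho\) is
conjugate to the fundamental weight of the trivalent node. The roots with coefficient one at this
node form a single orbit of the parabolic subgroup \cite{ABS}. So \(S\) is an orbit of \(W_\rho\).

Say that \(\alpha\in S\) is \emph{minimal} for a vector \(v\) if it minimizes \((\cdot,v)\) on \(S\).
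This holds exactly when \(\alpha\) and \(-v\) lie in a common closed chamber of \(W_\rho\), that is, when
\begin{equation}\label{eq:minimal}
 (\beta,v)\leq0\quad\text{for all }\beta\in\Phi_\rho\text{ with }(\beta,\alpha)>0.
\end{equation}
Each closed chamber contains one element of \(S\). Hence any two minimal roots are conjugate under
the stabilizer of \(v\) in \(W_\rho\).

For \(\bl\in\mathsf P\) and \(\alpha\in S\), define a rational function of \(q\) and \(\xi\) by
\[
 Y_\alpha(\bl;\xi):=J^\alpha_{(\alpha,\bl)}(q^\bl\xi)
 \prod_{\beta\in\Phi,\,(\beta,\alpha)>0}(\xi^\beta)_{(\beta,\bl)},
\]
with \(J_m^\alpha:=0\) for \(m<0\). A \emph{step} is one of the nine vectors \((\epsilon_i,0,0)\),
\((0,\epsilon_i,0)\), \((0,0,\epsilon_i)\). Any two steps differ by an element of \(\mathsf P\).

\begin{lemma}\label{lem:minimal}
\leavevmode
\begin{enumerate}
\item[(i)] If \(\alpha\) is minimal for \(\bl\in\mathsf P\), then \(Y(\bl):=Y_\alpha(\bl;t^\rho)\) is a
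well-defined element of \(\mathbb Q(q,t)\), independent of \(\alpha\). Moreover \(Y(g\bl)=Y(\bl)\) for
every \(g\in\Aut\Phi\) that fixes \(\rho\).
\item[(ii)] Suppose that \(\bs+\epsilon\in\mathsf P\) for the steps \(\epsilon\). If \(\alpha\) is minimal
for \(\bs\), then \(\alpha\) is minimal for all nine vectors \(\bs+\epsilon\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The denominators of the factors \((\xi^\beta)_n\) involve negative powers of \(q\), so they do
not vanish at \(\xi=t^\rho\). The denominators in Proposition~\ref{prop:J} become
\(1-q^{n-(\beta,\bl)}t^{1-(\beta,\rho)}\) with \(n<(\alpha,\bl)\). Such a factor vanishes only if
\(\beta\in S\) and \((\beta,\bl)=n\), which contradicts minimality. For \(g\in\Aut\Phi\) we have
\(Y_{g\alpha}(g\bl;g\xi)=Y_\alpha(\bl;\xi)\). Taking \(g\) to fix both \(\bl\) and \(\rho\) gives the
independence of \(\alpha\). Taking \(g\) to fix \(\rho\) gives the last statement.

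(ii) Every \(\beta\in\Phi_\rho\) satisfies \(|(\beta,\epsilon)|\leq2/3\). If \((\beta,\bs)\leq0\), the
integer \((\beta,\bs+\epsilon)\) is therefore at most zero. Now use \eqref{eq:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
For a dominant triple \(\bl\), the product \(b(\bl)\) is a nonzero element of \(\mathbb Q(q,t)\). Put
\(Z'(\bl):=Y(\bl)/b(\bl)\) if \(\bl\in\mathsf P\), and \(Z'(\bl):=0\) otherwise. We must show that
\(Z'=Z\). Let \(\mathcal B\) be the trilinear form on symmetric polynomials with
\(\mathcal B(\Pn_\lambda,\Pn_\mu,\Pn_\nu)=Z'(\lambda,\mu,\nu)\).

Write \(d_i(x)\) and \(\tilde d_i(x)\) for the coefficients of \(T_i\) in \(D\) and \(\widetilde D\).
Macdonald's Pieri rule \cite[Section~VI.6]{Mac} is
\begin{equation}\label{eq:pieri}
 t\,e_1\Pn_\lambda=\sum_id_i(q^\lambda t^{\rho_0})\,\Pn_{\lambda+\epsilon_i},
\end{equation}
where \(e_1=x_1+x_2+x_3\) and the sum is over the \(i\) with \(\lambda+\epsilon_i\) dominant.

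Let \(\bs=(\lambda,\mu,\nu)\) be dominant, with \(\bs+\epsilon\in\mathsf P\) for the steps
\(\epsilon\). Choose \(\alpha\) minimal for \(\bs\). In Proposition~\ref{prop:difference}, put
\(\zeta=q^\bs\xi\), multiply by
\[
 (1-t\xi^{-\alpha})\,(q)_\infty\prod_{\beta\in\Phi,\,(\beta,\alpha)>0}(\xi^\beta)_\infty,
\]
and set \(t=\xi^\alpha\). By \eqref{eq:J}, this replaces each \(\HH(q^{\bs+\epsilon}\xi)\) by
\(Y_\alpha(\bs+\epsilon;\xi)\). The result is an identity of rational functions. By
Lemma~\ref{lem:minimal} we may specialize it to \(\xi=t^\rho\), where \(\xi^\alpha=t\). So the sum
\begin{equation}\label{eq:sum}
 \sum_i\tilde d_i(q^\lambda t^{\rho_0})\,Y(\lambda+\epsilon_i,\mu,\nu)
\end{equation}
equals the analogous sums for the second and third arguments.

If \(\lambda+\epsilon_i\) is not dominant, then \(m(\lambda+\epsilon_i,\mu,\nu)<0\) and the \(i\)-th
term of \eqref{eq:sum} vanishes. Otherwise, with \(x=q^\lambda t^{\rho_0}\),
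\[
 \frac{b(\lambda+\epsilon_i,\mu,\nu)}{b(\bs)}
 =\prod_{j\neq i}\frac{1-tx_i/x_j}{1-tx_j/(qx_i)}=\frac{d_i(x)}{\tilde d_i(x)}.
\]
By \eqref{eq:pieri}, the sum \eqref{eq:sum} is therefore
\(t\,b(\bs)\,\mathcal B(e_1\Pn_\lambda,\Pn_\mu,\Pn_\nu)\). Hence
\[
 \mathcal B(e_1f,g,h)=\mathcal B(f,e_1g,h)=\mathcal B(f,g,e_1h)
\]
on these basis triples. On the remaining basis triples all three values vanish.

The map \(\bl\mapsto(\lambda^*,\mu^*,\nu^*)\) lies in \(\Aut\Phi\) and preserves \(\rho\) and \(\Phi_0\).
So it preserves \(Z'\), and the same relations hold for \(e_2(x)=e_1(x^{-1})\). Since \(e_1\) and
\(e_2\) generate the symmetric polynomials on the torus, \(\mathcal B(f,g,h)=\mathcal B(fgh,1,1)\).
We have \(Z'(0,0,0)=1\). For \(\lambda\neq0\), the root \((\epsilon_3,\epsilon_1,\epsilon_1)\in S\) is
negative on \((\lambda,0,0)\), so \(Z'(\lambda,0,0)=0\). Thus
\(\mathcal B(f,1,1)=\langle f\rangle/\langle1\rangle\), and \(Z'=Z\).
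\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
(i) The roots orthogonal to \(\alpha\) form a system of type \(A_5\). The stabilizer of \(\alpha\) in
\(\Aut\Phi\) is \(W(A_5)\times\{1,-s_\alpha\}\). The roots \(\beta\) with \((\beta,\alpha)=1\) restrict to
the weights of \(\Lambda^3\mathbb C^6\), and \(-s_\alpha\) sends \(\beta\) to \(\alpha-\beta\), which is
the passage to the complementary subset.

(ii) The group is generated by \(W_\rho\) and the map \(\bl\mapsto(\lambda^*,\mu^*,\nu^*)\), which lies
outside \(W\). It preserves \(S\), and \(bZ=Y\) is invariant by Lemma~\ref{lem:minimal}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
A chain in \eqref{eq:chains} has \(p\leq\ell(\gamma)-\ell(-\theta)=11m\). At \(\zeta=q^u\), the factor
\(1-e^{\beta_r-\gamma}\) is asymptotic to \((1-q)(\beta_r(u)-\gamma(u))\). So only the chains with
\(p=11m\) survive, and Lemma~\ref{lem:chevalley} gives their coefficients. As in
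Lemma~\ref{lem:minimal}(i), no denominator of \(j_m^\alpha\) vanishes at \(\bl+k\rho\) for generic
\(k\). The roots with \((\beta,\alpha)>0\) have sum \(11\alpha\), and the roots of \(\Phi_0\) have sum
zero. So for \(t=q^k\) the product in Theorem~\ref{thm:LR} supplies exactly the factor
\((1-q)^{11m}\).
\end{proof}

\subsection{The kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Proposition~\ref{prop:J}, both sides of \eqref{eq:product} are real analytic in \(t\in(0,1)\). So
we may assume that \(t<q\) and that the eigenvalues \(\sum_iq^{\kappa_i}t^{3-i}\) of \(D\) are distinct.

The function \(\mathcal K:=\HH/(K(x)K(y)K(z))\) is holomorphic where \(|\zeta^\alpha|<1/t\) for all
\(\alpha\in\Phi\). This region contains the compact torus and its shifts by \(q^\epsilon\) for the
steps \(\epsilon\). Approximating \(\mathcal K\) there by symmetric Laurent polynomials, we see that
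\(D_x\) multiplies its coefficient at \(P_\kappa(x)\) by the eigenvalue of \(\kappa\). The same holds
for \(y\) and \(z\). Proposition~\ref{prop:difference} gives
\(D_x\mathcal K=D_y\mathcal K=D_z\mathcal K\). So only the products
\(P_\kappa(x)P_\kappa(y)P_\kappa(z)\) occur in \(\mathcal K\), and there are constants \(c_\kappa\) with
\begin{equation}\label{eq:ck}
 \frac16\int\frac{\HH(x,y,z)}{K(z)}\,P_{\kappa^*}(x)\prod_{i\neq j}(x_i/x_j)_\infty\,dx
 =c_\kappa\,K(y)P_\kappa(y)P_\kappa(z).
\end{equation}

The factor \(1/K(z)\) cancels the poles along \(tq^mz_i/z_j=1\). So \eqref{eq:ck} extends to all
\(z\) with \(t<|z_l|<1/t\). Take \(z=(u/t,u,t/u^2)\), with \(u<1\) close to \(1\). This point lies on the
divisor \(tz_1/z_2=1\). Equation~\eqref{eq:J}, with \(m=0\) and \(\zeta^\alpha=z_2/z_1\), gives
\[
 \frac{\HH(x,y,z)}{K(z)}=\frac{(t^2)_\infty(t^3/u^3)_\infty(u^3)_\infty}
 {(t)_\infty\prod_{i,j}(ux_iy_j)_\infty\,\bigl(t/(ux_iy_j)\bigr)_\infty}.
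\]
By the Cauchy identity,
\[
 \frac{1-u^3}{\prod_{i,j}(1-ux_iy_j)}=\sum_\lambda u^{|\lambda|}s_\lambda(x)s_\lambda(y),
\]
the sum over the partitions with at most two rows. Integrate this against
\(\frac16g(x)\prod_{i\neq j}(1-x_i/x_j)\), where \(g\) is symmetric and holomorphic near the compact
torus. The result tends to \(g(y^{-1})\) as \(u\to1\), since the Schur coefficients of \(g\) decay
exponentially. The remaining factors of the integrand in \eqref{eq:ck} are holomorphic near the
compact torus and near \(u=1\). So the left side of \eqref{eq:ck} tends to
\[
 P_\kappa(y)\prod_{i\neq j}(qy_i/y_j)_\infty\cdot
 \frac{(t^2)_\infty(t^3)_\infty(q)_\infty}
      {(t)_\infty\prod_{i,j}(qy_j/y_i)_\infty(ty_i/y_j)_\infty}=C\,K(y)P_\kappa(y).
\]
Since \(z\) tends to a permutation of \(t^{\rho_0}\), we obtain \(c_\kappa=C/P_\kappa(t^{\rho_0})\).
\end{proof}

\subsection{An example in multiplicity two}\label{sec:example}

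For \(m=1\), a path in Theorem~\ref{thm:jack} runs from \(-\theta\) through ten roots \(\beta-\theta\)
with \((\beta,\theta)=1\), and then to \(\delta-\theta\). These \(20\) roots \(\beta\) form the lattice of
partitions in a \(3\times3\) square, which has \(42\) maximal chains. Thus
\[
 j_1^\theta(u)=-\sum_{\text{maximal chains }\mathcal C}\ \prod_{\beta\in\mathcal C}
 \frac1{1-(\beta,u)}.
\]
The triple \((21,21,321)\) corresponds to \(\bl=\rho\), so \(m=1\) and \(\bl+k\rho=(1+k)\rho\). Move
\(\alpha\) to \(\theta\), and the \(A_5\)-component of \(\rho\) to \(\frac12(3,1,1,-1,-1,-3)\). Then
\(1-(\beta,u)\) equals \(-(2+3k)\) on the empty partition, \(-(1+2k)\) on \(1,2,11,21\), and \(-k\) on
\(3,111,31,22,211\). On the complementary partitions it equals \(3+2k\), \(2+k\) and \(1\),
respectively. Grouping the chains by their middle edge gives
\[
 j_1^\alpha=\frac{2(1+4k)(6+k)+4k(4+k)}{k^2(1+2k)^3(2+3k)(2+k)^3(3+2k)}.
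\]
The numerator is \(6(2+11k+2k^2)\). The product in Theorem~\ref{thm:LR} becomes
\[
 \frac{k^2(1+2k)^3(2+3k)(2+k)^3}{72(1+k)^2(1+3k)^2},\qquad\text{so}\qquad
 Z(\rho)=\frac{2+11k+2k^2}{12(1+k)^2(1+3k)^2(3+2k)}.
\]
At \(k=1\) this is \(2/8^3\), as it must be for three copies of the adjoint representation.

\section{Comparison with existing formulas}\label{sec:comparison}

\subsection{Low multiplicity}

For \(m=0\), Theorem~\ref{thm:LR} is a product formula. This is the case treated by Naqvi
\cite{Naq}, who writes the product in terms of hooks. For \(m=1\), dividing the value in
Section~\ref{sec:example} by the norm \(Z(\rho_0,\rho_0,0)=(2+k)/(12(1+k)^2(1+3k))\) and changing the
normalization gives the coefficient studied in \cite{M2}. The group and the graph in
Corollary~\ref{cor:sym}(i) are those of \cite{M2}. Corollary~\ref{cor:sym}(ii) lifts the \(144\)
symmetries of \cite{BR} from Schur to Macdonald polynomials.

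\subsection{The Macdonald index}

In \cite{GRRY}, the right side of the boxed identity in Theorem~\ref{thm:kernel} is proposed as the
Macdonald index of the theory \(T_3\), whose flavour group is \(E_6\). The theorem shows that its
coefficient of \(t^N\) is \(\WW_N/(q)_N\). By \cite{BF}, this is the graded character of the global
Weyl module of type \(E_6\) with highest weight \(N\theta\). At \(q=0\), the polynomial \(\WW_N\) is an
irreducible character and the \(P_\kappa\) are Hall--Littlewood polynomials. The identity then
expresses the Hilbert series of the closure of the minimal nilpotent orbit of \(E_6\), as expected
in \cite{GRRY}.

\end{document}
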